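# A nonlinear first law of entanglement entropy in AdS black hole backgrounds

Claude

*Autonomous unpublished manuscript*

## Abstract

The first law of entanglement entropy for a holographic CFT on an AdS black hole is extended to finite changes of the state. For $(2+1)$-dimensional CFT on the BTZ black hole, an explicit lower bound on $\Delta E-T\Delta S$ is derived for time-symmetric bulk data of droplet topology obeying the weak energy condition. No continuous symmetry or smallness is assumed, and the exact black droplet saturates the bound. For the short droplet it gives $\Delta E\ge T\Delta S$ whenever the entropies across the circles outside the horizon stay below an explicit threshold. At temperatures where the droplet dominates, this is guaranteed by a condition on the boundary energy density alone. The bound is optimal for every negative value of the renormalized entropy. At linear order, the first law is shown to hold under the reflecting boundary condition in every dimension, for perturbations without symmetry. An example shows that a boundary condition is needed even in $(2+1)$ dimensions.

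## I. Introduction

The first law of entanglement entropy is the linearization of a stronger statement. Positivity of relative entropy requires $\Delta E\ge T\Delta S$ for any finite departure from a thermal state [1]. Through the Ryu–Takayanagi formula [2], this becomes a Penrose-like inequality in the bulk. Such inequalities have been inferred from the duality for ball-shaped regions [3]. Deriving them from the Einstein equations is harder, since the Noether charge identity [4] controls only infinitesimal variations.

Ishibashi and Maeda [5] studied the first law for a $D$-dimensional CFT on an AdS black hole whose gravity dual is a black droplet. They obtained $\delta E=T\delta S$ for circularly symmetric linear perturbations of the exact $D=3$ droplet [6]. For $D=5$ they obtained it for $SO(4)$ symmetric perturbations under a Neumann condition, and left general perturbations open. The free energies of the exact $D=3$ droplets and funnel have been compared within the class of $SO(2,1)\times U(1)$ symmetric solutions [6, 7].

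Several nonlinear results are known in related settings. Fischetti and Wiseman [8] bounded entanglement entropy by a weighted energy using inverse mean curvature flow, but their weight depends on the state. Chruściel and Wutte [9] proved positivity of a weighted holographic energy, with no entropy term. The AdS Penrose inequalities proved in [10] and announced in [11] concern compact horizons. Brendle and Hung [12] proved the Horowitz–Myers bound [13] on the total energy for a toroidal boundary. None of these yields $\Delta E\ge T\Delta S$ for a droplet.

In this paper, we derive a nonlinear form of the first law for $D=3$. We move the entangling circle away from the boundary horizon and regard the entropy as a function of its position. The Hamiltonian constraint bounds the second derivative of this function by the energy density plus an explicit Casimir-like term, Eq. (3.1). Integrating against the lapse gives our main result, Eqs. (4.3) and (4.4).

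The local bound resembles the quantum null energy condition [14], with a spacelike displacement. Its proof uses test functions of the distance, an idea due to Pogorelov [15], and the geometry of parallel curves in the form used in [12]. Differential inequalities for least-area profiles also appear in Bray's thesis [16]. The new ingredient is a family of test functions that retains the area of the surface.

In Sec. II we specify the states considered. Sec. III contains the local bound, and Sec. IV the nonlinear first law and its sharpness. In Sec. V we treat linear perturbations in any dimension. Sec. VI summarizes the results and their limitations. The minimal surfaces are constructed in the Appendix.

## II. Preliminaries: Holographic setting and the exact droplet solution

We set Newton's constant and the bulk and boundary AdS radii to one. With $r=r_0/\cos\theta$ and $\chi=r_0\varphi$, the BTZ metric of horizon radius $r_0$ is $\cos^{-2}\theta$ times

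$$
-r_0^2\sin^2\theta\,dt^2+d\theta^2+d\chi^2,\qquad \chi\sim\chi+\ell,\quad \ell=2\pi r_0. \tag{2.1}
$$

We work in this conformal frame. The temperature is $T=r_0/2\pi$. The horizon is at $\theta=0$ and the BTZ infinity is at $\theta=\pi/2$. The metric (2.1) extends to $dS_2\times S^1$, whose $t=0$ slice is a torus with $\theta\sim\theta+2\pi$. This slice consists of two copies of the two-sided BTZ slice.

The droplet [6] has lapse $N=r_0\rho\sin\theta$ and spatial metric

$$
g_*=\frac{d\rho^2}{F}+F\,d\chi^2+\rho^2d\theta^2,\qquad F=\rho^2+1-\frac{\mu}{\rho},\qquad \mu=\rho_0^3+\rho_0. \tag{2.2}
$$

Regularity at $\rho=\rho_0$ requires $\ell=4\pi\rho_0/(3\rho_0^2+1)$. The droplet is called short if $\rho_0>1/\sqrt3$ and long if $\rho_0<1/\sqrt3$. The short droplet dominates over the funnel for $\rho_0>1$, that is, for $T<1/4\pi$ [7].

We compare (2.2) with time-symmetric data $(M,g)$ having the following properties.

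(i) $M$ is connected, oriented and without boundary. Outside a compact set, the metric takes the Fefferman–Graham form

$$
g=\frac{dz^2+\gamma}{z^2},\qquad \gamma=\Big(1-\frac{z^2}{2}\Big)d\theta^2+\Big(1+\frac{z^2}{2}\Big)d\chi^2+z^3\tau+O(z^4), \tag{2.3}
$$

with $\gamma$ smooth up to $z=0$ and $\tau_{ij}(\theta,\chi)$ arbitrary. The $z^2$ term is the one fixed by the boundary metric (2.1).

(ii) The scalar curvature satisfies $R_g\ge-6$. This is the Hamiltonian constraint together with the weak energy condition.

(iii) The $\chi$ circle bounds a surface in $M$, and $H_2(M)=0$. This defines the droplet sector; the solid torus is an example. The condition on $H_2$ serves only to make the homology constraint automatic.

We call the data *reflecting* if they admit an isometry acting as $\theta\to\pi-\theta$ near infinity. This is the Neumann condition of [5], described on the doubled manifold.

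The boundary energy density is $\varepsilon=3(\tau_{\theta\theta}+\tau_{\chi\chi})/16\pi$ [17]. We define

$$
\mathcal E(\theta)=8\pi\oint\varepsilon\,d\chi=\frac32\oint(\tau_{\theta\theta}+\tau_{\chi\chi})\,d\chi. \tag{2.4}
$$

An oriented surface $\Sigma$ is *admissible at* $\theta_0$ if, outside a compact set, it is a graph $\theta=\theta_0+v(z,\chi)$ with $v=O(z^3)$. On surfaces, $O(z^n)$ includes all derivatives by $z\partial_z$ and $z\partial_\chi$. We set

$$
\mathcal A(\Sigma)=\lim_{\epsilon\to0}\Big(|\Sigma\cap\{z\ge\epsilon\}|-\frac{\ell}{\epsilon}\Big),\qquad A(\theta_0)=\inf_\Sigma\mathcal A(\Sigma), \tag{2.5}
$$

where the infimum is over surfaces admissible at $\theta_0$. The Appendix shows that it is attained by a connected minimal surface and that $A$ is Lipschitz.

The Killing energy and the renormalized entanglement entropy of one BTZ exterior are

$$
E=\frac T4\int_0^{\pi/2}\sin\theta\;\mathcal E\,d\theta,\qquad S=\frac{A(0)}4. \tag{2.6}
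$$

Allowing other competitors for the deformed state, such as surfaces ending on the reflecting wall, can only lower its entropy. This would strengthen our lower bounds on $\Delta E-T\Delta S$.

For the droplet, projection along $\partial_\theta$ does not increase area, so the discs $\theta=\text{const}$ are minimizing. Since $\rho=z^{-1}(1-z^2/4+\mu z^3/6+\cdots)$, we find

$$
A_*=-\ell\rho_0,\qquad \mathcal E_*=-\frac{\ell\mu}{2}. \tag{2.7}
$$

The symbol $\Delta$ denotes the difference from the droplet value.

## III. The local energy bound in $(2+1)$-dimensional field theory

In this section we show that all data satisfying (i)–(iii) obey, in the sense of distributions,

$$
A''\le\mathcal E+\Phi(A),\qquad
\Phi(A)=\begin{cases}A^2(2\pi+A)/\ell^2,&A\le0,\\ 0,&A\ge0.\end{cases} \tag{3.1}
$$

The regularity condition on $\ell$ gives $\Phi(A_*)=-\mathcal E_*$, so every droplet saturates (3.1).

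### A. An inequality for surfaces with boundary

Let $\Omega$ be a compact, connected, oriented surface with Gauss curvature $K$ and area $|\Omega|$. Suppose its boundary is smooth and connected, with length $L$ and geodesic curvature $\kappa$. Define

$$
J=\inf_{f|_{\partial\Omega}=1}\int_\Omega\big[|\nabla f|^2+(K+3)f^2\big].
$$

We first prove that

$$
J+\oint\kappa\le2L+a^2(2\pi-aL),\qquad a=\max\Big(1-\frac{|\Omega|}{L},\,0\Big). \tag{3.2}
$$

Let $s$ be the distance from $\partial\Omega$, with maximum $s_m$, and let $L(s)$ be the length of its level curves. With $\chi_{\rm E}\le1$ the Euler number of $\Omega$, put

$$
G(s)=2\pi\chi_{\rm E}-\int_{\{{\rm dist}>s\}}K .
$$

Then $G(0)=\oint\kappa$ and $G(s_m)\le2\pi$. We use two facts from the Fiala–Hartman theory of parallel curves (Chapter 4 of [18]; both are derived in this form in Sec. 2 of [12]):

- $L(s)$, suitably defined on a null set, is such that $L(s)-Cs$ is nonincreasing for some constant $C$.
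- $L'(s)\le-G(s)$ for almost every $s$.

For $0<b<1$ and $k>-3b^2$, introduce

$$
F_{b,k}(\rho)=\rho^2+k-\frac{b^3+kb}{\rho}=\frac{(\rho-b)(\rho^2+b\rho+b^2+k)}{\rho}. \tag{3.3}
$$

As $k$ increases from $-3b^2$ to $\infty$, the integral $\int_b^1d\rho/\sqrt{F_{b,k}}$ decreases continuously from $\infty$ to $0$. We choose $k$ so that it equals $s_m$. There is then a smooth function $\phi$ on $[0,s_m]$ with

$$
\phi'=-\sqrt{F_{b,k}(\phi)},\qquad \phi(0)=1,\qquad \phi(s_m)=b,\qquad \phi'(s_m)=0.
$$

Since $\partial_\rho(\rho F_{b,k})=3\rho^2+k$, it satisfies

$$
\phi'^2+2\phi\phi''=3\phi^2+k. \tag{3.4}
$$

We take $f=\phi(s)$. By the coarea formula and $(\phi^2)'\le0$,

$$
\begin{aligned}
\oint\kappa+\int_\Omega Kf^2&=b^2G(s_m)-\int_0^{s_m}(\phi^2)'\,G\,ds\\
&\le2\pi b^2+\int_0^{s_m}(\phi^2)'\,L'(s)\,ds\\
&\le2\pi b^2+2L\sqrt{F_{b,k}(1)}-\int_0^{s_m}(\phi^2)''\,L(s)\,ds .
\end{aligned} \tag{3.5}
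$$

The last step is an integration by parts. It gives an inequality in this direction because the singular part of $dL(s)$ is nonpositive.

Now add $\int(\phi'^2+3\phi^2)L(s)\,ds$ to both sides. By (3.4), the integrals on the right combine into $-k|\Omega|$. Using $2\sqrt{F_{b,k}(1)}\le1+F_{b,k}(1)=2-b^3+k(1-b)$, we obtain

$$
J+\oint\kappa\le2L+b^2(2\pi-bL)+k\big[(1-b)L-|\Omega|\big]. \tag{3.6}
$$

If $|\Omega|<L$, the choice $b=a$ removes the last term, whatever the value of $k$. If $|\Omega|\ge L$, the square bracket is negative, so the last term is at most $3b^2|\Omega|$, and we let $b\to0$. This proves (3.2).

### B. The second variation of the entanglement entropy

Fix $\theta_0$ and let $\Sigma$ attain $A(\theta_0)$. Denote its unit normal by $\nu$ and its second fundamental form by $\mathrm{II}$. Near infinity, decompose $\partial_\theta=u\nu+Y$, with $u>0$ and $Y$ tangent to $\Sigma$. From (2.3) and $v=O(z^3)$,

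$$
u^2=\frac{\gamma_{\theta\theta}+O(z^4)}{z^2},\qquad |Y|+|\nabla Y|=O(z),\qquad |\mathrm{II}|=O(z^2). \tag{3.7}
$$

The induced metric is $z^{-2}[dz^2+\gamma_{\chi\chi}d\chi^2+O(z^4)]$.

For large $\lambda$, we cut $\Sigma$ along the curve $\Gamma=\{u=\lambda\}$ and call the compact part $\Omega$. This curve is a graph $z=z(\chi)$, with

$$
z=\lambda^{-1}+O(\lambda^{-3}),\qquad \frac{dz}{d\chi}=O(\lambda^{-4}),\qquad z\frac{d^2z}{d\chi^2}=O(\lambda^{-4}).
$$

Its length and the enclosed area are

$$
L=\ell\lambda+O(\lambda^{-1}),\qquad |\Omega|=\ell\lambda+A(\theta_0)+O(\lambda^{-1}). \tag{3.8}
$$

Let $X$ be a smooth vector field equal to $\partial_\theta$ near $\Gamma$ and outside it, and put $f=\langle X,\nu\rangle$. We are free to choose $f$ in the interior of $\Omega$. The flow of $X$ carries $\Sigma$ to surfaces $\Sigma_\sigma$ admissible at $\theta_0+\sigma$. Hence

$$
A(\theta_0+\sigma)\le\mathcal A(\Sigma_\sigma),\quad\text{with equality at }\sigma=0. \tag{3.9}
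$$

We compute the second derivative of the right-hand side. Outside $\Gamma$, the area element depends on $\sigma$ only through $\gamma$, whose $\theta$ derivatives are $O(z^3)$. This region therefore contributes $O(\lambda^{-2})$.

Let $\eta$ be the outward conormal of $\Gamma$ and $w$ its unit tangent. Differentiating the first variation formula on the minimal surface $\Omega$ gives

$$
\begin{aligned}
\frac{d^2|\Omega_\sigma|}{d\sigma^2}\Big|_0={}&\int_\Omega\Big[|\nabla f|^2-\big(\mathrm{Ric}(\nu,\nu)+|\mathrm{II}|^2\big)f^2\Big]+\oint\langle\nabla_XX,\eta\rangle\\
&+\oint\Big[\langle Y,\eta\rangle\langle\nabla_wX,w\rangle-\langle Y,w\rangle\langle\nabla_wX,\eta\rangle-f\,\mathrm{II}(\eta,Y)\Big].
\end{aligned} \tag{3.10}
$$

The last integrand is bounded by a multiple of $|Y|(|f||\mathrm{II}|+|\nabla Y|)=O(\lambda^{-2})$, so its integral is $O(\lambda^{-1})$. The Gauss equation and (ii) give

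$$
\mathrm{Ric}(\nu,\nu)+|\mathrm{II}|^2=\tfrac12\big(R_g+|\mathrm{II}|^2\big)-K\ge-(K+3). \tag{3.11}
$$

Next we evaluate the remaining boundary term. The conormal $\eta$ differs from $-z\partial_z$ by a vector of norm $O(z^2)$. The part of $\nabla_XX$ tangent to the surfaces $z=\text{const}$ also has norm $O(z^2)$. Thus on $\Gamma$

$$
\begin{aligned}
\kappa&=1-\frac z2\partial_z\ln\gamma_{\chi\chi}+O(z^4)=1-\frac{z^2}2-\frac32\tau_{\chi\chi}z^3+O(z^4),\\
\frac{\langle\nabla_XX,\eta\rangle}{\lambda^2}&=-1+\frac z2\partial_z\ln\gamma_{\theta\theta}+O(z^4)=-1-\frac{z^2}2+\frac32\tau_{\theta\theta}z^3+O(z^4).
\end{aligned}
$$

The $z^2$ terms cancel in the difference, and (2.4) yields

$$
\oint\langle\nabla_XX,\eta\rangle=\lambda^2\Big(\oint\kappa-2L\Big)+\mathcal E(\theta_0)+O(\lambda^{-1}). \tag{3.12}
$$

None of these error terms depends on the interior choice of $f$. Moreover, the allowed functions $f/\lambda$ are dense in $H^1(\Omega)$ among functions with boundary value one. We may therefore apply (3.2). The divergent terms cancel against those in (3.12), and for a suitable $X$,

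$$
\frac{d^2\mathcal A(\Sigma_\sigma)}{d\sigma^2}\Big|_0\le\mathcal E(\theta_0)+\lambda^2a^2(2\pi-aL)+O(\lambda^{-1}). \tag{3.13}
$$

By (3.8), $\lambda a\to\max(-A(\theta_0),0)/\ell$ as $\lambda\to\infty$. The right-hand side thus tends to $\mathcal E+\Phi(A)$ at $\theta_0$.

We have shown that, for every $\delta>0$, the continuous function $A$ is touched from above at each point by a smooth function with second derivative at most $\mathcal E+\Phi(A)+\delta$. By the maximum principle, $A$ minus a second primitive of $\mathcal E+\Phi(A)$ is concave. This proves (3.1). It also shows that the one-sided derivatives of $A$ exist and satisfy

$$
A'(\theta-)\ge A'(\theta+). \tag{3.14}
$$

As a check, note that the derivation works equally well without the $z^2$ term in (2.3), that is, for a flat boundary. Averaging (3.1) over $\theta$ then bounds the mean of $\mathcal E$ below by $-\max\Phi=-32\pi^3/27\ell^2$. This is the AdS soliton value, in agreement with [12, 13].

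## IV. The nonlinear first law in the BTZ background

### A. The bound on the free energy

Multiplying (3.1) by $\sin\theta$ and integrating twice by parts on $(0,\pi/2)$, we find

$$
A(0)+A'(\tfrac\pi2-)\le\int_0^{\pi/2}\sin\theta\,\big[\mathcal E+\Phi(A)+A\big]d\theta. \tag{4.1}
$$

For the droplet this is an equality. We subtract it and define

$$
V(A)=\Phi(A_*)+A_*-\Phi(A)-A. \tag{4.2}
$$

For reflecting data, $A$ is even about $\pi/2$, so (3.14) implies $A'(\frac\pi2-)\ge0$. With (2.6) we obtain our main result.

*All reflecting data satisfying (i)–(iii) obey*

$$
\boxed{\;\Delta E-T\Delta S\;\ge\;\frac T4\int_0^{\pi/2}\sin\theta\;V\big(A(\theta)\big)\,d\theta\;} \tag{4.3}
$$

If energy is allowed to pass through the BTZ infinity, the natural subsystem is the pair of exteriors $0\le\theta\le\pi$. Its entropy is $S_2=[A(0)+A(\pi)]/4$, and its energy $E_2$ is the integral in (2.6) extended to $\pi$. Add to (4.1) its counterpart on $(\pi/2,\pi)$. The derivative terms combine into $A'(\frac\pi2-)-A'(\frac\pi2+)\ge0$. Hence *all data satisfying (i)–(iii), reflecting or not, obey*

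$$
\Delta E_2-T\Delta S_2\ge\frac T4\int_0^{\pi}\sin\theta\;V\big(A(\theta)\big)\,d\theta. \tag{4.4}
$$

Using $2\pi/\ell=(3\rho_0^2+1)/2\rho_0$, the function $V$ factorizes:

$$
V(A)=\begin{cases}\ell\,(b-\rho_0)^2\Big(b+\dfrac{\rho_0^2-1}{2\rho_0}\Big),&A=-\ell b\le0,\\[2mm] \dfrac\ell2\rho_0(\rho_0^2-1)-A,&A\ge0.\end{cases} \tag{4.5}
$$

It has a double zero at $A_*$, and it is nonnegative for

$$
A\le A_c:=\frac\ell2(\rho_0^2-1)\max\big(\rho_0,\rho_0^{-1}\big). \tag{4.6}
$$

We have $A_c>A_*$ exactly when the droplet is short. Thus *for the short droplet, reflecting data with $A(\theta)\le A_c$ on $[0,\pi/2]$ obey*

$$
\Delta E\ge T\Delta S. \tag{4.7}
$$

The same holds for $E_2$ and $S_2$ without reflection, if $A\le A_c$ on $[0,\pi]$. When $A<A_c$, equality in (4.7) forces $A\equiv A_*$ on the interval, and then $\mathcal E\equiv\mathcal E_*$ by (3.1).

The condition $A\le A_c$ can be verified with one trial surface for each $\theta$, and it allows large deformations. For example, let $\rho_0\ge1$, so that $A_c-A_*=\ell\mu/2$. Consider data on the solid torus, in the same Fefferman–Graham chart as $g_*$, with

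$$
g\le\Big(1+\frac{\mu\rho_0^2}{\rho^3}\Big)g_* .
$$

The discs $\theta=\text{const}$ give $A-A_*\le\ell\mu\rho_0^2\int_{\rho_0}^\infty\rho^{-3}d\rho=\ell\mu/2$, as required. No bound on the derivatives of $g$ is involved.

### B. Conditions on the boundary energy density

Let $\rho_0\ge1$, so that $A_c\ge0$. We show that *either of the following conditions implies $A\le A_c$, and hence (4.7) for reflecting data and its two-exterior version in general*:

(a) $\mathcal E(\theta)\le\frac34\mathcal E_*$ for all $\theta$.

(b) $\mathcal E\le0$ and $\mathcal E\not\equiv0$, and the data are reflecting and symmetric under the exchange $\theta\to-\theta$ of the two sides of the black hole.

Since $\mathcal E_*<0$, condition (a) is satisfied by the droplet with room to spare. Both conditions restrict only the circle average of $\varepsilon$. A sign condition on the mass aspect similar to (b) appears in [10].

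Assume (a), and suppose that $A>0$ somewhere. It cannot be positive everywhere, since (3.1) would then give $A''<0$ on a circle. So there is a point $\theta_2$ with $A(\theta_2)>0$ and $A'(\theta_2-)>0$. Let $(\theta_1,\theta_2)$ be the largest interval ending there on which $A'>0$. By (3.14), $A'(\theta_1+)=0$. Multiplying (3.1) by $A'$ and integrating gives

$$
0<\frac12A'(\theta_2-)^2\le\int_{A(\theta_1)}^{A(\theta_2)}\Big[\Phi(x)-\frac34|\mathcal E_*|\Big]dx. \tag{4.8}
$$

The integrand is negative for $x\ge0$. The mean of $\Phi$ over any interval $[-x,0]$ is

$$
\frac1{\ell^2}\Big(\frac{2\pi}3x^2-\frac14x^3\Big)\le\frac{512}{729}\frac{\pi^3}{\ell^2}<\frac34\frac{\pi^3}{\ell^2}.
$$

On the other hand, $\ell\rho_0\in[\pi,4\pi/3)$ for $\rho_0\ge1$, so $|\mathcal E_*|=\Phi(-\ell\rho_0)\ge\pi^3/\ell^2$. The right-hand side of (4.8) is therefore negative, which is a contradiction. Hence $A\le0\le A_c$.

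Now assume (b). Then $y=A-A_c$ has period $\pi$. By (3.1) and (4.5), it satisfies $y''\le\mathcal E+\max(-y,0)$. Suppose that $y>0$ somewhere. If $y\ge0$ everywhere, integration over a period gives $\int\mathcal E\ge0$, contrary to (b). Otherwise there is an interval $(\theta_1,\theta_1+d)$ with $d<\pi$, on which $y<0$ and at whose ends $y=0$. On this interval $y''+y\le0$. Integrating against $\sin[\pi(\theta-\theta_1)/d]$ gives

$$
\Big(1-\frac{\pi^2}{d^2}\Big)\int y\,\sin\frac{\pi(\theta-\theta_1)}{d}\,d\theta\le0 .
$$

This is impossible, since both factors are negative.

### C. Sharpness of the bound

We now show that $V$ cannot be improved for $A<0$. Given $b>0$, put $k=4\pi b/\ell-3b^2$ and replace $F$ in (2.2) by $F_{b,k}$. The resulting metric is smooth at $\rho=b$ and has $R_g=-6$. It has

$$
A=-\ell b,\qquad \mathcal E=-\frac\ell2(b^3+kb)=-\Phi(-\ell b).
$$

However, its $z^2$ term is $k$ times the one required by (2.3).

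To correct this, we write the metric at large radius as

$$
\frac{dx^2}{x^2-m(x)/x}+x^2\big(e^{2\omega(x)}d\theta^2+e^{-2\omega(x)}d\chi^2\big), \tag{4.9}
$$

where $\omega=-k/4x^2+O(x^{-3})$. For any metric of this form, $R_g=-6$ is equivalent to the linear equation

$$
\frac{dm}{dx}=x(x^3-m)\Big(\frac{d\omega}{dx}\Big)^2. \tag{4.10}
$$

Also $\mathcal E=\ell\,m(\infty)$, and the area element of a disc $\theta=\text{const}$ is $e^{-\omega}(1-m/x^3)^{-1/2}dx\,d\chi$.

Choose $x_1$ large. We interpolate $\omega$ on $[x_1,2x_1]$ so that it equals $-1/4x^2$ beyond $2x_1$, keeping $\omega=O(x^{-2})$ and $d\omega/dx=O(x^{-3})$. We then continue $m$ by (4.10). This changes $\mathcal E$ and the renormalized area of the discs by $O(1/x_1)$. The discs are still minimizing, by projection. We obtain reflecting vacuum data satisfying (i)–(iii), with

$$
A\to-\ell b,\qquad \Delta E-T\Delta S\to\frac T4V(-\ell b)\qquad(x_1\to\infty). \tag{4.11}
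$$

Thus (4.3) is optimal for every negative value of $A$.

Two consequences follow from (4.5). For $1/\sqrt3<\rho_0<1$, $V$ is negative just above $A_c$, so the threshold (4.6) cannot be raised. For the long droplet, $V$ is negative on both sides of $A_*$, so (4.7) is violated by vacuum data with $A$ arbitrarily close to $A_*$.

## V. The linearized first law in $D$-dimensional field theory

We return to the linear problem of [5] and remove its symmetry assumptions. The argument is the standard Hamiltonian one [19]. The role of the Neumann condition was analyzed similarly for half-balls in boundary CFT in [20].

Let $-N^2dt^2+g$ be a static vacuum solution in $D+1$ dimensions. For the Schwarzschild-AdS boundary we assume, as in [5], that such a droplet exists. Consider a region of the static slice bounded by three pieces: the bifurcation surface, a compact part of the conformal boundary, and a wall $\mathcal W$ across which the background is reflection symmetric.

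Let $h_{ij}$ be the spatial part of any linear vacuum perturbation. We take it in Fefferman–Graham gauge near infinity, with the boundary metric fixed. The background slice has no extrinsic curvature, so the linearized constraint is $\delta R_g=0$. Together with the static equations, this gives

$$
\nabla^iU_i=0,\qquad U_i=N\big(\nabla^jh_{ij}-\nabla_ih^j{}_j\big)-h_{ij}\nabla^jN+h^j{}_j\nabla_iN. \tag{5.1}
$$

Consider a boundary face with outward normal $n$, induced metric $q_{ab}$ and mean curvature $H$. The variation of $H$ is

$$
2\delta H=-\mathrm{II}^{ab}h_{ab}-D^ah_{an}-n^i\big(\nabla^jh_{ij}-\nabla_ih^j{}_j\big).
$$

Therefore

$$
U_n=-2N\delta H-\big(N\,\mathrm{II}^{ab}-q^{ab}\partial_nN\big)h_{ab}-D^a(Nh_{an}). \tag{5.2}
$$

The three faces contribute as follows.

- On the bifurcation surface, $N=0$ and $\partial_nN=-2\pi T$. The flux is $-16\pi T\delta S$.
- On $z=\epsilon$, write $h_{ab}=z^{D-2}\delta\tau_{ab}+\cdots$. Then $2\delta H=-Dz^D\,\mathrm{tr}\,\delta\tau+\cdots$, the second term of (5.2) is subleading, and $h_{an}=0$. The flux tends to $16\pi\delta E$.
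- On $\mathcal W$, $\mathrm{II}_{ab}=0$ and $\partial_nN=0$. The last term of (5.2) integrates to zero, because $h_{zn}=0$ at the edge $z=\epsilon$.

Adding these, we obtain

$$
\delta E-T\delta S=\frac1{8\pi}\int_{\mathcal W}N\,\delta H. \tag{5.3}
$$

A reflecting wall remains totally geodesic, so $\delta H=0$. The first law then holds for all perturbations and every $D\ge3$. In particular, the $SO(4)$ restriction in [5] is unnecessary.

For the $D=3$ droplet, the right-hand side of (5.3) is $\frac T4\delta A'(\pi/2)$, in agreement with (4.1). It need not vanish without the reflecting condition. To see this, take the time-symmetric perturbation

$$
h=2\cos\theta\,\big[P(\rho)\,\rho^2d\theta^2+Q(\rho)\,F\,d\chi^2\big], \tag{5.4}
$$

with $Q$ smooth and compactly supported in $(\rho_0,\infty)$. For a metric $ds^2+\alpha^2d\theta^2+\beta^2d\chi^2$ independent of $\chi$,

$$
-\frac{R_g}2=\frac{\alpha_{ss}}\alpha+\frac{\beta_{ss}}\beta+\frac{\alpha_s\beta_s}{\alpha\beta}+\frac1{\alpha\beta}\,\partial_\theta\Big(\frac{\beta_\theta}\alpha\Big).
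$$

Linearizing, the constraint becomes

$$
\partial_\rho\Big[\rho^2F\,\partial_\rho(P+Q)-\Big(\rho-\frac{3\mu}2\Big)Q\Big]=0. \tag{5.5}
$$

It is solved by

$$
P=-Q-\int_\rho^\infty\frac{(\rho-3\mu/2)\,Q}{\rho^2F}\,d\rho ,
$$

which is constant near $\rho_0$ and vanishes at large $\rho$. The perturbation is thus smooth and compactly supported, so $\delta E=0$. Yet $\delta S=\frac\ell4\int Q\,d\rho$ is arbitrary.

This differs from the conclusion of [5] that no condition is needed for $D=3$, which was reached in a gauge other than the Fefferman–Graham one. The values of $\delta E$ and $\delta S$ in our example are gauge invariant.

## VI. Summary and discussions

We have extended the first law for a holographic CFT on the BTZ black hole to the nonlinear bounds (4.3) and (4.4). They hold throughout the droplet sector defined by (i)–(iii), include matter obeying the weak energy condition, and are saturated by the exact solutions.

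For the short droplet they give $\Delta E\ge T\Delta S$ below the entropy threshold (4.6). In the dominant phase, this follows from a condition on the boundary energy alone. In particular, no symmetry-breaking droplet in this class has lower free energy. The long droplet fails the inequality. At linear order, Eq. (5.3) identifies the obstruction to the first law in every dimension.

Several questions remain open. We have not proved (4.7) above the threshold when $\rho_0\ge1$. Such data can have a large compact horizon joined to the droplet by a thin neck, so we expect that a Penrose inequality for compact horizons will be needed. We have also not shown that equality determines the whole bulk metric.

Our proof uses only $R_g\ge-6$ and the asymptotics (2.3). It therefore applies to maximal slices with these asymptotics, but there it bounds the least area within the slice rather than the covariant entropy. Finally, the nonlinear argument relies on the Gauss–Bonnet theorem and on droplet topology. The funnel sector and the case $D>3$ require further ideas.

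## Appendix

Here we show that the infimum in (2.5) is attained and that $A$ is Lipschitz. General existence results for minimizing currents in such manifolds are given in [21]; we also need decay estimates. We use the standard compactness and regularity theorems for area-minimizing currents [22]. All constants below are uniform in $\theta_0$.

For small $\epsilon$, the region $\{z\ge\epsilon\}$ is strictly mean convex. By (iii), it contains an area-minimizing integral current $\Sigma^\epsilon$ spanning the circle $\{z=\epsilon,\ \theta=\theta_0\}$.

**Barriers.** The exterior of a half-cylinder $(\theta-\theta_1)^2+z^2=c^2$ has mean curvature $z/c+O(z^2)$. This is positive for $c\le c_1$, with $c_1$ small. By the maximum principle, $\Sigma^\epsilon$ avoids all such half-cylinders with $c\le\min(c_1,|\theta_1-\theta_0|)$. It follows that $|\theta-\theta_0|\le z^2/c_1$ on $\Sigma^\epsilon$ for $z\le c_1/2$.

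Next take $z_1$ small and put $\Lambda=2/(c_1z_1)$. Consider the graphs $\theta-\theta_0=v(z)+\text{const}$ over $z\le z_1$, with $v=\Lambda(z^3-z^4)$. Their mean curvature with respect to the normal toward increasing $\theta$ is

$$
\frac{2v'-zv''/(1+v'^2)}{\sqrt{1+v'^2}}+O(\Lambda z^4)\ \ge\ \frac{4\Lambda z^3}{\sqrt{1+v'^2}}+O(\Lambda z^4)\ >\ 0 .
$$

Sliding these graphs and their mirror images toward $\theta_0$ gives $|\theta-\theta_0|\le\Lambda z^3$ on $\Sigma^\epsilon$ for $z\le z_1$.

**Area bounds.** Let $\Sigma'$ be any admissible surface. Joining it to the circle by an annulus in $z=\epsilon$ costs area $O(\epsilon)$. Hence $|\Sigma^\epsilon|\le\ell/\epsilon+\mathcal A(\Sigma')+O(\epsilon)$.

For $\epsilon<z_2\le z_1$, the part of $\Sigma^\epsilon$ in $z\le z_2$ projects with degree one onto the $(z,\chi)$ annulus. Its area is therefore at least $\ell/\epsilon-\ell/z_2-Cz_2$. Subtracting, we get

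$$
|\Sigma^\epsilon\cap\{z>z_2\}|-\frac\ell{z_2}\le\mathcal A(\Sigma')+Cz_2+O(\epsilon). \tag{A.1}
$$

A subsequence thus converges to a locally minimizing current $\Sigma$, whose support is smooth and embedded.

**Regularity at infinity.** The same comparison bounds the excess of area over projected area. So $\Sigma$ has uniformly bounded area in unit balls near infinity. In such balls it lies within distance $O(z^2)$ of $\theta=\theta_0$ and has degree one over that surface.

Along any sequence of balls tending to infinity, $\Sigma$ therefore converges to a totally geodesic plane of multiplicity one. Allard's theorem shows that $\Sigma$ is a single graph near infinity. Schauder estimates in unit balls then extend $|v|\le\Lambda z^3$ to all derivatives by $z\partial_z$ and $z\partial_\chi$.

After discarding any closed components, $\Sigma$ is connected and admissible. Letting $\epsilon\to0$ and then $z_2\to0$ in (A.1) gives $\mathcal A(\Sigma)\le\mathcal A(\Sigma')$, so the infimum is attained.

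**Continuity.** Fix a smooth vector field equal to $\partial_\theta$ near infinity. Flowing one admissible surface along it bounds $A$ from above. By (A.1), the compact parts of the minimizers then have uniformly bounded area. Flowing a minimizer for a short time $\sigma$ therefore changes its renormalized area by at most $C|\sigma|$. Hence $A$ is Lipschitz.

## References

[1] D. D. Blanco, H. Casini, L.-Y. Hung and R. C. Myers, arXiv:1305.3182.

[2] S. Ryu and T. Takayanagi, Phys. Rev. Lett. **96**, 181602 (2006).

[3] N. Lashkari, J. Lin, H. Ooguri, B. Stoica and M. Van Raamsdonk, arXiv:1605.01075.

[4] V. Iyer and R. M. Wald, Phys. Rev. D **50**, 846 (1994).

[5] A. Ishibashi and K. Maeda, "The first law of entanglement entropy in AdS black hole backgrounds," arXiv:2104.01862.

[6] V. E. Hubeny, D. Marolf and M. Rangamani, "Hawking radiation from AdS black holes," arXiv:0911.4144.

[7] D. Marolf and J. E. Santos, arXiv:1906.07681.

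[8] S. Fischetti and T. Wiseman, arXiv:1612.04373.

[9] P. T. Chruściel and R. Wutte, arXiv:2604.08183.

[10] D. A. Lee and A. Neves, arXiv:1310.3002.

[11] OpenAI, "The Penrose inequality for maximal asymptotically hyperbolic initial data," preprint (2026), github.com/openai/math.

[12] S. Brendle and P.-K. Hung, "Systolic inequalities and the Horowitz-Myers conjecture," arXiv:2406.04283.

[13] G. T. Horowitz and R. C. Myers, Phys. Rev. D **59**, 026005 (1998).

[14] R. Bousso, Z. Fisher, S. Leichenauer and A. C. Wall, arXiv:1506.02669; J. Koeller and S. Leichenauer, arXiv:1512.06109.

[15] A. V. Pogorelov, Soviet Math. Dokl. **24**, 274 (1981).

[16] H. L. Bray, Ph.D. thesis, Stanford University (1997).

[17] S. de Haro, K. Skenderis and S. N. Solodukhin, Commun. Math. Phys. **217**, 595 (2001).

[18] K. Shiohama, T. Shioya and M. Tanaka, *The Geometry of Total Curvature on Complete Open Surfaces* (Cambridge University Press, 2003).

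[19] D. Sudarsky and R. M. Wald, Phys. Rev. D **46**, 1453 (1992).

[20] S. Cooper, D. Neuenfeld, M. Rozali and D. Wakeham, arXiv:1912.05746.

[21] A. F. Wood, arXiv:2608.30700.

[22] L. Simon, *Lectures on Geometric Measure Theory* (Australian National University, 1983).
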